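\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\maj{\operatorname{maj}}
\newcommand\ord{\operatorname{ord}}
\newcommand\type{\operatorname{type}}
\newcommand\Symm{\mathfrak{S}}
\newcommand\xx{{\mathbf x}}
\newcommand\uu{{\mathbf u}}
\newcommand\ttt{{\mathbf t}}
\newcommand\stat{{\mathbf s}}
\newcommand\CCC{{\mathbf C}}
\newcommand\DDD{{\mathbf D}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\FF{{\mathbb F}}
\newcommand\NN{{\mathbb N}}
\newcommand\CC{{\mathbb C}}

\title{Uniform cyclic sieving for abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The major index on words of length $\ell$ gives cyclic sieving for all
nearly free actions of a cyclic group on the positions. We show that it
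extends to $r$ statistics that do the same for all products of $r$ cyclic
groups, on words and on tableaux, exactly when $r\le p+1$ for each prime
$p$ whose square divides $\ell(\ell-1)$. We also treat arbitrary actions,
and determine when the constructions of Berget, Eu and Reiner for subsets,
matrices and graphs hold for groups of even order.
\end{abstract}

\maketitle

\section{Introduction}

Let a product $\CCC=C_1\times\cdots\times C_m$ of finite cyclic groups
permute a finite set $X$, and fix embeddings
$\omega_i:C_i\hookrightarrow\CC^\times$. For $c\in\CCC$ write
$\omega(c)=(\omega_1(c_1),\ldots,\omega_m(c_m))$. Given
$X(\uu)\in\NN[u_1,\ldots,u_m]$, the triple $(X,X(\uu),\CCC)$ exhibits the
\emph{cyclic sieving phenomenon (CSP)} of \cite{RSW,BRS} if every $c$ has
exactly $X(\omega(c))$ fixed points. An action is \emph{nearly free} if it
is free, or if it fixes one point and is free on the others.

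Berget, Eu and Reiner \cite{BER} use multilinear algebra to turn one CSP
into others. Their tensor power construction passes from $X$ to the set of
words $X^\ell$, with a cyclic group acting nearly freely on the positions.
One statistic, the major index, serves for all such groups. Our main result
allows a product of $r$ cyclic groups on the positions while keeping the
statistics independent of the group, and finds the exact range of $r$ in
which this can be done. The range is governed by
\[
\rho(\ell):=\min\{\,p+1:\ p\text{ prime},\ p^2\mid\ell(\ell-1)\,\},
\]
with $\rho(\ell)=\infty$ when $\ell(\ell-1)$ is squarefree. Note that
$\rho(\ell)\ge3$ always.

The rest of this introduction states the results, with examples.
Section~\ref{sec:constructions} proves those on tensor powers.
Section~\ref{sec:even} proves those on exterior powers, which answer a
question left open in \cite{BER}. We follow \cite[Chapter 7]{EC2} for
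symmetric functions. In particular, $f[X(\uu)]$ is the result of
substituting the monomials of $X(\uu)$, with multiplicity, for the variables
of $f$.

\subsection{Words}
For a word $w$ in the positive integers, $\maj(w)$ is the sum of those $i$
with $w_i>w_{i+1}$, and $\xx^w:=\prod_i x_{w_i}$.

\begin{theorem}\label{thm:words}
Let $\ell\ge2$ and $1\le r\le\rho(\ell)$. There are $\NN$-valued statistics
\[
\maj_1=\maj,\quad \maj_2,\quad\ldots,\quad\maj_r
\]
on words of length $\ell$, vanishing on weakly increasing words, with the
following properties. Put $\ttt^{\maj(w)}:=\prod_i t_i^{\maj_i(w)}$, and
let $\DDD$ be \textbf{any} product of $r$ cyclic groups acting nearly
freely on the positions $[\ell]=\{1,\ldots,\ell\}$.
\begin{enumerate}
\item[(a)] For each finite $\Symm_\ell$-stable set $W$ of words,
$(W,\ \sum_{w\in W}\ttt^{\maj(w)},\ \DDD)$ exhibits the CSP.
\item[(b)] The series $f(\xx,\ttt):=\sum_w\xx^w\ttt^{\maj(w)}$ is symmetric
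and Schur positive in $\xx$. Whenever $(X,X(\uu),\CCC)$ exhibits the CSP,
so does
\[
(X^\ell,\quad f[X(\uu)](\ttt),\quad \CCC\times\DDD).
\]
\end{enumerate}
If $r>\rho(\ell)$, then no $r$ statistics vanishing on weakly increasing
words satisfy \textup{(a)} for all $\DDD$.
\end{theorem}

Setting $t_2=\cdots=t_r=1$ recovers the tensor power construction, and with
it \cite[Theorems 1 and 3]{BER} on words and parking functions.

The closest earlier result is due to Oh \cite{Oh}. For a fixed
factorization $\ell=ab$, he shows that the modified Macdonald polynomial of
an $a\times b$ rectangle sieves for the rotations of its rows and columns.
That polynomial changes with the factorization. Theorem~\ref{thm:words}
gives one polynomial for all factorizations of $\ell$ and of $\ell-1$, and
always allows at least three factors.

\begin{example*}
Let $\ell=4$ and $r=\rho(4)=3$. The words $1112,\ 2111,\ 1211,\ 1121$ can
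be given the respective terms of
\[
B=1+t_1t_2t_3^2+t_1^2t_2^3t_3+t_1^3t_2^2t_3^3 .
\]
Setting any two variables to $1$ leaves $1+t+t^2+t^3$, which accounts for
the cyclic groups. Setting any two variables to $-1$ and the third to $1$
gives $0$, which accounts for the three ways to place $\ZZ_2\times\ZZ_2$
among the factors. By the theorem, a fourth variable cannot be added.
\end{example*}

\subsection{Tableaux}
Let $\chi^\lambda$ be the irreducible character of $\Symm_\ell$ indexed by
$\lambda$. By work of Springer \cite[Proposition 4.5]{Springer} and of
Lusztig and Stanley \cite[Proposition 4.11]{Stanley} (see also
Kra\'skiewicz and Weyman \cite{KW}), if $\langle g\rangle$ acts nearly
freely on $[\ell]$ and $\zeta$ is a root of unity with the same order as
$g$, then
\begin{equation}\label{eq:Springer}
\chi^\lambda(g)=\sum_Q\zeta^{\maj(Q)},
\end{equation}
where $Q$ runs over the standard tableaux of shape $\lambda$.
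Theorem~\ref{thm:words} comes from the following extension of this formula.

\begin{theorem}\label{thm:tableaux}
For $\ell\ge2$ and $r\ge1$, the following are equivalent.
\begin{enumerate}
\item[(i)] $r\le\rho(\ell)$.
\item[(ii)] There are $\NN$-valued statistics
$\maj_1=\maj,\maj_2,\ldots,\maj_r$ on standard tableaux with $\ell$ cells
whose generating functions $F^\lambda(\ttt):=\sum_Q\ttt^{\maj(Q)}$ satisfy
\[
\chi^\lambda(g)=F^\lambda(\omega(g))
\]
for every $\lambda\vdash\ell$, every product $\DDD$ of $r$ cyclic groups
acting nearly freely on $[\ell]$, and every $g\in\DDD$.
\end{enumerate}
\end{theorem}

Hence for $r\le\rho(\ell)$, any finite $\Symm_\ell$-set with character
$\sum n_\lambda\chi^\lambda$ has the single sieving polynomial
$\sum n_\lambda F^\lambda(\ttt)$ for all of these groups. This includes the
simple graphs on $[\ell]$ with $k$ edges, whatever the parity of $|\DDD|$.

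The preprints \cite{JJL,Kostka} announce tableau formulas for
$(q,t)$-Kostka polynomials. Combined with \cite{Oh}, such formulas give two
tableau statistics for one factorization of $\ell$ at a time. We do not use
them. Our statistics on tableaux involve choices, and we have no closed
formula for them. Remark~\ref{rem:flex} gives an explicit variant on words.

\begin{example*}
For $\ell=4$, with $B$ as above and $T=t_1t_2t_3$, one can take
\[
F^{4}=1,\quad F^{31}=B-1,\quad F^{22}=T^2+T^4,\quad
F^{211}=T^2(B-1),\quad F^{1111}=T^6 .
\]
In any solution, $(\maj_1,\maj_2)$ vanishes modulo $2$ on both tableaux of
shape $(2,2)$ and on no tableau of shape $(3,1)$. Both shapes have a
tableau with descent set $\{2\}$. So the statistics cannot be functions of
the descent set.
\end{example*}

\subsection{Arbitrary actions}
If the statistic may depend on the action, no hypothesis is needed at all.
For one cyclic group this follows from Stembridge \cite{Stembridge}; see
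also \cite{AS}. The general case is a short iteration of the construction
in \cite{BER}.

View an $\ell_1\times\cdots\times\ell_k$ array $w$ as a word of length
$\ell_k$ whose letters are $\ell_1\times\cdots\times\ell_{k-1}$ arrays,
ordered lexicographically. Let $m_k(w)$ be the major index of this word.
For $j<k$, let $m_j(w)$ be the sum of $m_j$ over its letters.

Now let a product $\DDD$ of $r$ cyclic groups act on a finite set $Y$. For
each orbit $O$, write the group of characters of $\DDD$ that are trivial on
its stabilizer as a direct product of cyclic groups. Let these have orders
$\ell_1,\ldots,\ell_k$ and generators
$g\mapsto\omega(g)^{\mathbf a_{O,j}}$, where $\mathbf a_{O,j}\in\NN^r$.
Arrange $O$ in an $\ell_1\times\cdots\times\ell_k$ box. For a word $w$ with
positions $Y$, put
\[
\stat(w):=\sum_O\sum_j m_j(w|_O)\,\mathbf a_{O,j},
\qquad f_Y(\xx,\ttt):=\sum_w\xx^w\ttt^{\stat(w)} .
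\]

\begin{theorem}\label{thm:arbitrary}
For every action of $\DDD$ on $Y$, parts \textup{(a)} and \textup{(b)} of
Theorem~\ref{thm:words} hold for words with positions $Y$, with $\stat$ and
$f_Y$ in place of $\maj$ and $f$.
\end{theorem}

Words in two letters thus give a CSP for the $k$-subsets of any $Y$.

\begin{example*}
Let $\ZZ_2\times\ZZ_2$ exchange the rows and the columns of the $2\times2$
matrices with two ones and two zeroes. The generating function for
$(m_1,m_2)$ is $2+t_1+t_1^2+t_2+t_1t_2$. At $(-1,1)$, $(1,-1)$ and
$(-1,-1)$ it takes the correct value $2$. The exterior power polynomial
$e_2[(1+t_1)(1+t_2)]$ takes the value $-2$ there.
\end{example*}

\subsection{Subsets, matrices and graphs}
The exterior power construction of \cite{BER}, and its applications to
matrices and graphs, assume a group of odd order. The exact hypotheses are
left open in \cite[Remark 10]{BER}. The next three theorems supply them.
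The \emph{$2$-part} of a positive integer is the largest power of $2$
dividing it, and $[n]_u:=1+u+\cdots+u^{n-1}$.

\begin{theorem}\label{thm:subsets}
Let $(X,X(\uu),\CCC)$ exhibit the CSP, and let $2\le k\le|X|-2$. Then
$(\binom Xk,e_k[X(\uu)],\CCC)$ exhibits the CSP if and only if each
permutation of $X$ induced by $\CCC$, whose order $d>1$ is a power of $2$,
satisfies one of the following:
\begin{enumerate}
\item[(a)] it has no fixed point, and $k$ is odd or divisible by $2d$;
\item[(b)] it has one fixed point, and $k\equiv0$ or $1\pmod{2d}$;
\item[(c)] it has two fixed points, and $k\equiv1\pmod{2d}$.
\end{enumerate}
For $k\le1$ the CSP always holds. For $k=|X|$ (resp.\ $k=|X|-1$) it holds
if and only if all induced permutations (resp.\ all those with a fixed
point) are even.
\end{theorem}

\begin{theorem}\label{thm:matrices}
Let cyclic groups $C_1,C_2$ act nearly freely on $[m],[n]$, where
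$m,n\ge2$, and let $\alpha,\beta$ be the $2$-parts of their orders. Let
$2\le k\le mn-2$. The $m\times n$ $\{0,1\}$-matrices with $k$ ones exhibit
the CSP for $e_k[[m]_u[n]_t]$ and $C_1\times C_2$ exactly in these cases:
\begin{itemize}
\item $\alpha\mid m$, $\beta\mid n$, and $k$ is odd or divisible by
$2\max(\alpha,\beta)$;
\item $n=2$ and $k\equiv1\pmod{2\alpha}$;
\item $m=2$ and $k\equiv1\pmod{2\beta}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:graphs}
Let a cyclic group $C$ of even order act nearly freely on $[n]$, where
$n\ge2$, and let $\alpha$ be the $2$-part of $|C|$. Consider graphs on
$[n]$ with $k\ge1$ edges, and the polynomial
$\sum_G\prod_i u^{(i-1)\deg_G(i)}$, in which a loop adds $2$ to the degree.
With the families numbered as in \cite[Theorem 5]{BER}, the CSP holds
exactly in these cases.
\begin{enumerate}
\item[(ii)] Multiple edges but no loops: $\alpha\mid k$.
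\item[(iii)] Loops but no repeated edges or loops, with
$k\le N=\binom{n+1}2$: $k=1$; or $(n,k)=(4,5)$; or $k=N-1$ and
$n\not\equiv2\pmod4$; or $k=N$ and $n$ is odd or divisible by $2\alpha$.
\item[(iv)] Simple graphs, with $k\le N=\binom n2$:
$(n,k)\in\{(4,3),(5,3),(5,7)\}$; or $k=N-1$ and $n\equiv2\pmod4$; or $k=N$
and $n$ is odd or divisible by $2\alpha$.
\end{enumerate}
\end{theorem}

\section{Constructions and proofs}\label{sec:constructions}

Fix $L\ge1$, which will later be $\ell$ or $\ell-1$. Call a tuple
$\zeta=(\zeta_1,\ldots,\zeta_r)$ of roots of unity \emph{$L$-admissible} if
the product of their orders divides $L$. Write $\ord\zeta$ for the least
common multiple of their orders. We identify a multiset in $\ZZ_L^r$ with
its generating function in $\ttt$, reading exponents modulo $L$.

\subsection{Nets}
An \emph{$L$-net} is a multiset $N$ of $L$ points in $\ZZ_L^r$ whose image
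in $\ZZ_{d_1}\times\cdots\times\ZZ_{d_r}$ is uniform whenever
$d_1\cdots d_r\mid L$. Equivalently, $N(\zeta)=0$ for all $L$-admissible
$\zeta\ne(1,\ldots,1)$. A translate of a net is a net.

For $L=p^m$, reversing base $p$ digits turns these into the $(0,m,r)$-nets
of numerical integration. In that case the next proposition is due to Faure
\cite{Faure} and Niederreiter \cite{Niederreiter}, and the proof below is
the standard one.

\begin{proposition}\label{prop:nets}
An $L$-net exists if and only if
\begin{equation}\label{eq:range}
r\le p+1\quad\text{for every prime $p$ with }p^2\mid L.
\end{equation}
\end{proposition}

\begin{proof}
Assume \eqref{eq:range}. By the Chinese remainder theorem we may take
$L=p^m$. For $m=1$, use the diagonal. For $m\ge2$, choose distinct
$z_1,\ldots,z_r\in\FF_p\cup\{\infty\}$. Associate a point to each
$P\in\FF_p[z]$ of degree less than $m$: the base $p$ digits of its $i$th
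coordinate, lowest first, are the Taylor coefficients of $P$ at $z_i$. At
$\infty$, use the coefficients of $z^{m-1},z^{m-2},\ldots$ instead. Suppose
$\sum e_i=m$, and consider the linear map sending $P$ to the first $e_i$
digits of coordinate $i$, for all $i$. A nonzero element of its kernel
would have more zeroes than its degree. So the map is bijective, and the
points form a net.

Conversely, take an $L$-net with $p^2\mid L$. Exactly $p^2$ of its points
have $x_1\equiv0$ modulo $L/p^2$. On these points define
$y_1=x_1/(L/p^2)\bmod p$, and $y_i=x_i\bmod p$ for $i>1$. The moduli
$(d_1,d_i)=(L/p,p)$ and $(d_1,d_i,d_j)=(L/p^2,p,p)$ show that any two of
the $y_i$ are jointly uniform. So the constant function and the functions
$\exp(2\pi\sqrt{-1}\,jy_i/p)$, for $1\le j<p$ and $1\le i\le r$, are
pairwise orthogonal. Hence $1+r(p-1)\le p^2$.
\end{proof}

Assume \eqref{eq:range} until the end of \S\ref{subsec:large}. It then
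holds for all divisors of $L$. For $a\mid L$, a \emph{net of level $a$} is
$N_a(\ttt)=N(t_1^a,\ldots,t_r^a)$, where $N$ is an $(L/a)$-net. If $\zeta$
is $L$-admissible, then $\zeta^a$ is $(L/a)$-admissible. Indeed, for each
prime this says that $\sum e_i\le m$ and $j\le m$ imply
$\sum\max(e_i-j,0)\le m-j$. Therefore
\begin{equation}\label{eq:level}
N_a(\zeta)=
\begin{cases}L/a&\text{if }\ord\zeta\mid a,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Lifts}
Let $\varphi$ be a real function on the divisors of $L$. A \emph{lift} of
$\varphi$ is a multiset $F$ in $\ZZ_L^r$ with
$F(\zeta)=\varphi(\ord\zeta)$ for all $L$-admissible $\zeta$. For
$\lambda\vdash L$, let $\varphi_\lambda(d)$ be the value of $\chi^\lambda$
on the cycle type $(d^{L/d})$. Our goal is the following.

\begin{proposition}\label{prop:lift}
Under \eqref{eq:range}, each $\varphi_\lambda$ has a lift.
\end{proposition}

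With $\mu$ the M\"obius function, set
\begin{equation}\label{eq:M}
M_a:=\sum_{d:\ a\mid d\mid L}\mu(d/a)\varphi(d),
\qquad b_a:=\frac{aM_a}{L},
\end{equation}
so that $\varphi(d)=\sum_{a:\,d\mid a\mid L}M_a$. For an abelian group $A$
of order dividing $L$, and $x\in A$, set
\begin{equation}\label{eq:marginal}
n_A(x):=\sum_{a\mid L:\ x\in aA}\frac{M_a}{|aA|}.
\end{equation}
The Fourier transform of $n_A$ takes the value $\varphi(d)$ at every
character of order $d$. Thus $F$ is a lift if and only if its image in each
$A=\ZZ_{d_1}\times\cdots\times\ZZ_{d_r}$ of order dividing $L$ has
multiplicities $n_A$. Note that any surjection $A\to A'$ carries $n_A$ to
$n_{A'}$.

Call $\varphi$ \emph{consistent} if $n_A(x)\in\NN$ for all abelian groups
$A$ of order dividing $L$, with any number of factors. Each
$\varphi_\lambda$ is consistent: let the dual group of $A$ act freely on
$[L]$, and then $n_A(x)$ is the multiplicity of its character $x$ in
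$\chi^\lambda$. For consistent $\varphi$, the formula
$n_{\ZZ_L}(x)=\sum_{a\mid\gcd(x,L)}b_a$ and M\"obius inversion show that
the $b_a$ are integers, with $b_1\ge0$.

By \eqref{eq:level}, the polynomial $\sum_a b_aN_a$ has the values required
of a lift. The difficulty is that it may have negative coefficients. Write
$\nu(d)$ for the number of distinct primes dividing $d$.

\begin{proposition}\label{prop:cover}
A consistent $\varphi$ has a lift if $b_1\ge\sum_{a>1}\max(-M_a,0)$. In
particular, it has one if
\begin{equation}\label{eq:criterion}
L\sum_{1<d\mid L}2^{\nu(d)-1}|\varphi(d)|\le\varphi(1).
\end{equation}
\end{proposition}

\begin{proof}
The negative coefficients of $\sum_{a>1}b_aN_a$ have total absolute value
at most $\sum_{a>1}\max(-M_a,0)$. Add $b_1$ translates of an $L$-net. Each
can be made to pass through any one chosen point, so together they can
cancel all the negative coefficients.

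For the second claim, let $S_a$ be the total absolute value of the negative
terms in the sum defining $M_a$. For $d>1$, the value $\varphi(d)$ occurs
in these sums $2^{\nu(d)-1}$ times with each sign. So \eqref{eq:criterion}
says that $L\sum_aS_a\le\varphi(1)$. This gives
$Lb_1=M_1\ge\varphi(1)-S_1\ge L\sum_{a>1}S_a$.
\end{proof}

\subsection{Lifting digit by digit}
For small $L$ the hypothesis of Proposition~\ref{prop:cover} can fail. In
that range, consistency alone is enough.

\begin{proposition}\label{prop:small}
Let $L=p^mL'$, where $L'$ is squarefree and prime to $p$. Suppose that
$m\le2$, or that $p=2$ and $m\le4$. Then every consistent $\varphi$ has a
lift.
\end{proposition}

\begin{proof}
We first remove $L'$. For $y\in\ZZ_{L'}$ put
\[
\varphi_y(p^j):=\frac1{L'}\sum_{\eta^{L'}=1}\varphi(p^j\ord\eta)\,\eta^{-y}.
\]
The multiplicities \eqref{eq:marginal} for $\varphi_y$ are the numbers
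$n_{A\times\ZZ_{L'}}(x,y)$, so $\varphi_y$ is consistent for $p^m$. Suppose
each $\varphi_y$ has a lift. Give its points the residue $(y,\ldots,y)$
modulo $L'$, and let $F$ be the union over all $y$. Split an admissible
$\zeta$ as $\zeta'\zeta''$, of orders dividing $p^m$ and $L'$. The orders
of the $\zeta''_i$ are pairwise coprime, so $\eta=\prod_i\zeta_i''$ has
order $\ord\zeta''$. Hence
$F(\zeta)=\sum_y\eta^y\varphi_y(\ord\zeta')=\varphi(\ord\zeta)$.

So let $L=p^m$. A \emph{lift of depth $j$} is a multiset in $\ZZ_{p^j}^r$
with image $n_A$ in every $A=\prod_i\ZZ_{p^{e_i}}$ having all $e_i\le j$
and $\sum e_i\le m$. At depth $0$ this is just $\varphi(1)$ points. We must
reach depth $m$.

\emph{From depth $m-1$ to depth $m$.} The only new conditions are that each
single coordinate has distribution $n_{\ZZ_{p^m}}$. This distribution
projects to $n_{\ZZ_{p^{m-1}}}$, so we can assign the last digit of each
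coordinate separately. This settles $m\le1$.

\emph{Depth $1$ when $m=2$.} Choose $r\le p+1$ pairwise independent linear
forms on $\ZZ_p^2$, and take the image of $n_{\ZZ_p^2}$ under them. This
settles $m=2$.

In the remaining cases $p=2$ and $m\in\{3,4\}$. We may take $r=3$, since
coordinates can be forgotten. If $|A|=L$ and $x\notin2A$, then
$n_A(x)=b_1$ by \eqref{eq:marginal}.

\emph{From depth $m-2$ to depth $m-1$.} Let $\{i,j,k\}=\{1,2,3\}$. The new
digit of $x_i$ only has to give $(x_i,x_j)$ and $(x_i,x_k)$ the
distribution $n_A$ on $A=\ZZ_{2^{m-1}}\times\ZZ_2$. Fix $0\le x<2^{m-2}$,
and sort the points with $x_i=x$ by the parities of $(x_j,x_k)$. The group
$\ZZ_{2^{m-2}}\times\ZZ_2^2$ shows that the classes $01$, $10$ and $11$
have $b_1$ points each. Let the class $00$ have $q$ points.

The new digit must equal $1$ on $b_1$ of the points with $x_j$ odd, and on
$s:=n_A(x+2^{m-2},0)$ of those with $x_j$ even. The same must hold for
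$x_k$. Consistency gives $0\le s\le q+b_1$. Put $v=\min(s,b_1)$, and choose
$s-v,\ v,\ v,\ b_1-v$ points from the classes $00,01,10,11$ respectively.
This settles $m=3$, because $n_{\ZZ_2^3}$ is a lift of depth $1$.

\emph{Depth $2$ when $m=4$.} Put $c=\varphi(4)=M_4+M_8+M_{16}$. Evaluate
\eqref{eq:marginal} at $0\in\ZZ_4^2$, and at $(2,0,0)$ and $0$ in
$\ZZ_4\times\ZZ_2^2$, to get
\begin{equation}\label{eq:sixteen}
b_1+2b_2+c\ge0,\qquad b_1+4b_2\ge0,\qquad b_1+4b_2+c\ge0 .
\end{equation}
In $\ZZ_4^3$ let $H=\{0,2\}^3$ and $K=\{000,022,202,220\}$. Take any $b_1$
of the $16$-nets, reduced modulo $4$, together with $b_2$ copies of $H$ and
$c$ copies of the origin. This signed multiset has the required images.
Each relevant $A$ has at most two factors $\ZZ_4$, so $H$ may be replaced
by two copies of $K$.

If $b_2\ge0$, make this replacement and let all the nets pass through the
origin. The first inequality in \eqref{eq:sixteen} shows that no
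multiplicity is negative. Suppose $b_2<0$. The moduli $(4,2,2)$ show that a
net meets $H$ in two distinct points, so four translates of it cover $H$.
Use $-4b_2$ nets to cancel the negative copies of $H$, and let the
remaining nets pass through the origin. The other two inequalities show
that this is possible and leaves no negative multiplicity.
\end{proof}

\subsection{Character estimates}\label{subsec:large}
We use the bound of Fomin and Lulov \cite[Theorem 1.1]{FL}: if
$\lambda\vdash L=ds$ and $f^\lambda:=\chi^\lambda(1)$, then
\begin{equation}\label{eq:FL}
|\varphi_\lambda(d)|\le K_d\,(f^\lambda)^{1/d},
\qquad\text{where } K_d:=\frac{s!\,d^s}{(L!)^{1/d}} .
\end{equation}
The strategy of combining it with a lower bound on $f^\lambda$ is that of
Swanson \cite{Swanson}, who studied restrictions to cyclic groups.

\begin{proposition}\label{prop:degree}
Let $\lambda\vdash L\ge27$ have $\lambda_1'\le\lambda_1\le L-4$. Then
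\[
f^\lambda\ge\min\left(\tfrac1{24}L(L-1)(L-2)(L-7),\ 2^{\lfloor L/2\rfloor}\right).
\]
In particular $f^\lambda\ge2^{13}$ for $L=27$, and $f^\lambda\ge L^4/34$
for $L\ge32$.
\end{proposition}

\begin{proof}
Suppose that $k:=L-\lambda_1\le L/2$. Given a standard tableau of shape
$(L-k,k)$, write its second row into the lower rows of $\lambda$, one row
after another. The result is standard, so
\[
f^\lambda\ge f^{(L-k,k)}=\binom{L+1}{k}\frac{L+1-2k}{L+1}.
\]
The right side is log-concave in $k$, so it is least at $k=4$ or at
$k=\lfloor L/2\rfloor$. The first value is the stated quartic. The second
is the Catalan number of index $\lceil L/2\rceil$, which exceeds
$2^{\lfloor L/2\rfloor}$.

Suppose instead that $\lambda_1<L/2$. Then each cell $(i,j)$ has
$i+j-1\le\lceil L/2\rceil$. This is clear if $\min(i,j)\le2$, and otherwise
$i+j-1\le ij/3+2\le L/3+2$. Fill the antidiagonals one after another, each
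in any order. If their sizes are $s_1,s_2,\ldots$, this gives
$f^\lambda\ge\prod s_i!\ge\prod2^{s_i-1}\ge2^{\lfloor L/2\rfloor}$.

Finally, the quartic and $2^{(L-1)/2}$ both exceed $L^4/34$ at $L=32$, and
their ratios to $L^4$ increase from there on.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Proposition~\ref{prop:small} covers all $L<54$ except $27$, $32$ and $36$.
So assume that $L\in\{27,32,36\}$ or $L\ge54$.

If $N$ is an $L$-net through the origin, then $N-1$ is a lift for
$(L-1,1)$. Powers of admissible tuples are admissible, so expanding $e_k$
in power sums shows that $e_k[N-1]$ is a lift for the $k$th exterior power
of this representation. These exterior powers are the hook shapes,
including the sign representation. Multiplying by a lift for the sign
passes from $\lambda$ to $\lambda'$. So we may assume that $\lambda$ is not
a hook and that $\lambda_1\ge\lambda_1'$.

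Three such shapes have $\lambda_1\ge L-3$. By the Murnaghan--Nakayama rule
they have $\varphi_\lambda(d)=0$ for $d>3$, and the following values when
$d$ divides $L$:
\[
\begin{array}{c|ccc}
\lambda&d=1&d=2&d=3\\\hline
(L-2,2)&L(L-3)/2&L/2&0\\
(L-3,3)&L(L-1)(L-5)/6&-L/2&L/3\\
(L-3,2,1)&L(L-2)(L-4)/3&0&-L/3
\end{array}
\]
The first has all $M_a\ge0$. The other two have $f^\lambda\ge L^2$, and so
satisfy \eqref{eq:criterion}. Proposition~\ref{prop:cover} applies to all
three.

It remains to prove \eqref{eq:criterion} when $\lambda_1\le L-4$. From
$\binom{2s}s\ge4^s/(2\sqrt s)$ we get $K_2\le(2L)^{1/4}$. Stirling's bounds
$s!\le e\sqrt s\,(s/e)^s$ and $L!\ge\sqrt{2\pi L}\,(L/e)^L$, together with
$e^x\ge ex$, give for all $d$
\[
K_d^2\le\frac{e^2L}{d\,(2\pi L)^{1/d}}\le\frac{eL}{\log(2\pi L)}
\le\frac{9L}{16}.
\]
Let $R$ be the left side of \eqref{eq:criterion} divided by $f^\lambda$.
By \eqref{eq:FL},
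\[
R\le L\sum_{1<d\mid L}2^{\nu(d)-1}K_d\,(f^\lambda)^{1/d-1}.
\]
For $L=27$, Proposition~\ref{prop:degree} gives
$R\le27\cdot3\cdot\frac34\sqrt{27}\cdot2^{-26/3}<0.78$. For $L\ge32$,
insert $f^\lambda\ge L^4/34$ and separate the terms $d=2,3,4$:
\[
R\le7L^{-3/4}+8L^{-7/6}+11L^{-3/2}+13\,U L^{-17/10},
\qquad U:=\sum_{5\le d\mid L}2^{\nu(d)-1}.
\]
For $L=32$ we have $U=3$ and $R<0.83$. For $L=36$ we have $U=9$ and
$R<0.92$.

In general $2U\le L$. Indeed, the Euler totients of the divisors of $L$ sum
to $L$. For $d\ge5$ the totient of $d$ is at least $2^{\nu(d)}$, except for
a deficit of $2$ at $d=6$, which the divisors $1$ and $2$ make up. With
$L/2$ in place of $U$, the bound on $R$ decreases with $L$, and it is below
$0.86$ at $L=54$.
\end{proof}

\subsection{The tensor power construction}

\begin{proof}[Proof of Theorem~\ref{thm:tableaux}]
A product $\DDD$ has a nearly free action on $[\ell]$ exactly when its
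order divides some $L\in\{\ell,\ell-1\}$. An element $g$ of order $d$ then
has cycle type $(d^{L/d},1^{\ell-L})$. The tuples $\omega(g)$ that arise
are exactly the $L$-admissible ones.

Assume (ii). Since $1+\chi^{(\ell-1,1)}$ counts fixed points,
$1+F^{(\ell-1,1)}$ is an $\ell$-net and $F^{(\ell-1,1)}$ is an
$(\ell-1)$-net. As $\ell$ and $\ell-1$ are coprime,
Proposition~\ref{prop:nets} gives (i).

Assume (i), and fix $\lambda\vdash\ell$. For both values of $L$, the
function $d\mapsto\chi^\lambda(d^{L/d},1^{\ell-L})$ has a lift. For
$L=\ell$ this is Proposition~\ref{prop:lift}. For $L=\ell-1$, add up lifts
for the irreducible constituents of the restriction to $\Symm_{\ell-1}$.

Compare the values of this lift at $(\zeta_1,1,\ldots,1)$ with
\eqref{eq:Springer}. They show that the first coordinates of its points are
distributed like $\maj(Q)$ modulo $L$. So we may index the points as
$x^L(Q)$, with $x^L_1(Q)\equiv\maj(Q)\pmod L$. Define $\maj_i(Q)$ to be the
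integer in $[0,\ell(\ell-1))$ congruent to $x^L_i(Q)$ modulo $L$ for both
values of $L$. Then $F^\lambda$ reduces to both lifts, which is the
character formula. Since $0\le\maj(Q)\le\binom\ell2$, we have
$\maj_1=\maj$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
Put $\maj_i(w):=\maj_i(Q)$, where $Q$ is the recording tableau of $w$ under
the Robinson--Schensted--Knuth bijection. Then $\maj_1=\maj$, because $w$
and $Q$ have the same descents. A weakly increasing word has a one-row
tableau. Its statistics vanish, because the only lift of the constant
function $1$ is the origin. The bijection gives
$f(\xx,\ttt)=\sum_\lambda s_\lambda(\xx)F^\lambda(\ttt)$, and hence
\begin{equation}\label{eq:powersum}
f(\xx,\omega(g))=\sum_\lambda s_\lambda(\xx)\chi^\lambda(g)
=p_{\type(g)}(\xx).
\end{equation}
The right side is the sum of $\xx^w$ over the words fixed by $g$, so
extracting coefficients proves (a). Evaluated at the eigenvalues of
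$c\in\CCC$ on $V=\CC[X]$, it is the trace of $(c,g)$ on
$V^{\otimes\ell}=\CC[X^\ell]$. By the CSP for $X$, these eigenvalues are
the monomials of $X(\uu)$ evaluated at $\omega(c)$. This proves (b).

For the converse, apply (a) to the $\ell$ rearrangements of $1\cdots12$,
which are permuted like $[\ell]$. Their generating function is an
$\ell$-net. Removing the term $1$ of the increasing word leaves an
$(\ell-1)$-net. So $r\le\rho(\ell)$ by Proposition~\ref{prop:nets}.
\end{proof}

\begin{remark}\label{rem:flex}
If one asks only for part (a), and not for $\maj_1=\maj$, there is an
explicit solution. Fix a net $N_a$ of each level and number its points. If
a word of length $L$ has $L/a$ distinct rotations, and is the $j$th of them
in lexicographic order, assign to it the $j$th point of $N_a$. By
\eqref{eq:level}, each rotation class contributes at $\zeta$ the number of
its words fixed by the rotation of order $\ord\zeta$. Apply this to $w$ and
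to $w_1\cdots w_{\ell-1}$, and combine the two points by the Chinese
remainder theorem. For $r=1$ and $L=\ell$ this is, up to normalization, the
\emph{flex} statistic of Ahlbach and Swanson \cite{AS}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
Work with a finite alphabet. Let
$G_k(\xx;v_1,\ldots,v_k)=\sum_w\xx^w\prod_jv_j^{m_j(w)}$, summed over the
$\ell_1\times\cdots\times\ell_k$ arrays, so that $G_0=p_1$. Then $G_k$ is
obtained by substituting the monomials of $G_{k-1}$ into the series $f$ for
$r=1$, $\ell=\ell_k$ and $t_1=v_k$. Plethysms and products preserve Schur
positivity, so $G_k$ and $f_Y$ are symmetric and Schur positive.

Let $\zeta_j^{\ell_j}=1$ for all $j$, and let $\zeta_k$ have order $a$. The
case $r=1$ of \eqref{eq:powersum} gives
\[
G_k(\xx;\zeta)
=G_{k-1}(x_1^a,x_2^a,\ldots;\zeta_1^a,\ldots,\zeta_{k-1}^a)^{\ell_k/a}.
\]
Since $\ord\zeta=a\cdot\ord\zeta^a$, induction shows that
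$G_k(\xx;\zeta)=p_d^{\ell_1\cdots\ell_k/d}$ with $d=\ord\zeta$. If
$\zeta_j=\omega(g)^{\mathbf a_{O,j}}$, then $d$ is the common length of the
cycles of $g$ on $O$. Multiplying over the orbits gives \eqref{eq:powersum}
for $f_Y$, and (a) and (b) follow as before.
\end{proof}

\section{Exterior powers and groups of even order}\label{sec:even}

We use the sign comparison from the proof of \cite[Proposition 11]{BER}.
The trace of $c$ on $\bigwedge^k\CC[X]$ is the sum, over the $k$-sets $S$
fixed by $c$, of the sign of $c$ on $S$. So the CSP holds exactly when all
these signs are $+1$. Replacing $c$ by an odd power preserves the sign.
Hence only elements whose order is a power of $2$ need to be checked.

\begin{proof}[Proof of Theorem~\ref{thm:subsets}]
The claims for $k\le1$ and $k\ge|X|-1$ are now immediate. Let
$2\le k\le|X|-2$.

First consider an involution $\tau$ with $q$ fixed points and $s\ge1$
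two-cycles. A fixed $k$-set can contain exactly $i$ two-cycles if and only
if
\begin{equation}\label{eq:interval}
\max(0,(k-q)/2)\le i\le\min(s,\lfloor k/2\rfloor).
\end{equation}
Suppose that $q\ge3$, or that $q=2$ and $k$ is even. Then
$2\lfloor k/2\rfloor-2\ge k-q$, and also $2s-2=|X|-q-2\ge k-q$. So two
consecutive values of $i$ occur, and they give opposite signs. Thus the CSP
forces every induced involution to have $q\le1$, or $q=2$ with $k$ odd.
Conditions (a)--(c) force the same, so we may assume this.

Now let $c$ have order $d>1$, a power of $2$, and put $\tau=c^{d/2}$. If
$c$ has no fixed point and $k$ is odd, then $c$ satisfies (a) and fixes no
$k$-set. Otherwise $c$ fixes all $q$ fixed points of $\tau$, and its other
cycles have length $d$. Put $k'=2\lfloor k/2\rfloor$. For such $c$,
conditions (a)--(c) amount to $2d\mid k'$.

If $2d\mid k'$, a fixed $k$-set consists of $k-k'$ fixed points and an even
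number $k'/d$ of $d$-cycles, so its sign is $+1$. If not, the $2$-part $d'$
of $k'$ satisfies $2\le d'\le d$. Then $c^{d/d'}$ fixes a $k$-set made of
$k-k'$ fixed points and an odd number $k'/d'$ of $d'$-cycles. Its sign is
$-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
Apply Theorem~\ref{thm:subsets} to $X=[m]\times[n]$. If $\alpha\mid m$ and
$\beta\mid n$, the Sylow $2$-subgroup acts freely and has exponent
$\max(\alpha,\beta)$. This gives the first case, which here includes the
other two. If $\alpha\nmid m$, then $C_1$ fixes a row, and each $(c_1,1)$
with $c_1\ne1$ has $n$ fixed points. The conditions on these elements say
that $n=2$ and $k\equiv1\pmod{2\alpha}$. In that event, the elements with
$c_2\neq1$ have no fixed point and satisfy (a). The case $\beta\nmid n$ is
symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $\tau$ be the involution in $C$, and put $h=\lfloor n/2\rfloor$ and
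$V=\CC^n$. On $\binom{[n]}2$, an element of odd order $d$ has all cycles of
length $d$. An element of even order $d$ has cycles of length $d$ or $d/2$,
and the latter do occur.

(ii) The polynomial is $u^kh_k[E(u)]$, where $E(u)=u^{-1}e_2[[n]_u]$ is the
Gaussian binomial coefficient. By \cite[Theorem 1.1]{RSW}, $E(u)$ sieves
for $\binom{[n]}2$. So $h_k[E(u)]$ sieves for these graphs, by the
symmetric power construction \cite[Proposition 8]{BER}. We therefore need
$d\mid k$ whenever an element of order $d$ fixes a graph. This is automatic
for odd $d$. For even $d$, a fixed graph exists exactly when $(d/2)\mid k$.
So the condition holds if $\alpha\mid k$. Otherwise it fails when $d$ is
twice the $2$-part of $k$.

(iii) Apply Theorem~\ref{thm:subsets} to the $N$ two-element multisets,
with polynomial $h_2[[n]_u]$. The involution fixes $\lceil n/2\rceil$ of
them. If $2\le k\le N-2$, then $n\ge3$, and the theorem forces $n\le4$ and
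$k\equiv1\pmod4$. This leaves $(n,k)=(4,5)$, where an element of order $4$
satisfies (a). For $k\ge N-1$, the sign of $c$ on the multisets is
$\det(c|V)^{n+1}$. This is $+1$ when $n$ is odd. When $n$ is even and $c$
has order $d>1$, a power of $2$, it is $(-1)^{n/d}$; among these elements
only $\tau$ fixes a multiset. This gives the stated conditions.

(iv) The polynomial gives the trace on $\bigwedge^k\bigwedge^2V$. This
space has a basis indexed by the graphs, permuted up to sign. As before,
the CSP says that each element whose order is a power of $2$ acts by $+1$
on every graph it fixes. If $\tau$ fixes a graph and exchanges $i$ pairs of
its edges, it acts by $(-1)^{k-i}$. This excludes $k=1$.

If $2\le k\le N-2$, then $n\ge4$. The argument at \eqref{eq:interval}, with
$q=h$, forces $h=2$ and $k$ odd. Then $k-i=(k+1)/2$, so $k\equiv3\pmod4$.
This leaves the three listed pairs, and for them an element of order $4$
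fixes no graph. For $k=N$ the scalar is $\det(c|V)^{n-1}$, which is handled
as in (iii). For $k=N-1$ only $\tau$ has to be checked. It acts by
$-(-1)^{h(n-1)}$, which is $+1$ exactly when $n\equiv2\pmod4$.
\end{proof}

\begin{remark}
For an $n$-cycle with $n$ even, Theorem~\ref{thm:graphs} corrects the list
in \cite[Proposition 11]{BER}. For example, the polynomial in (iv) with
$k=1$ takes the value $-n/2$ at $u=-1$. The polynomial in (iii) with $n=4$
takes the value $-8$ there for $k=3$, and the correct value $12$ for $k=5$.
\end{remark}

\end{document}
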